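# Algebras of generalized dihedral and semidihedral type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the indecomposable symmetric algebras whose stable Auslander–Reiten quiver has a component $\mathbb Z\Delta$ with $\Delta$ of type $\mathbb A_\infty^\infty$, $\mathbb D_\infty$, $\widetilde{\mathbb A}_n$ or $\widetilde{\mathbb D}_n$, and has no component $\mathbb Z\mathbb A_\infty$. They are given by explicit quivers and relations, and all of them are tame. This extends the classification of algebras of generalized dihedral type to the semidihedral case.

## 1. Introduction and main results

Representation-infinite tame blocks of group algebras have dihedral, semidihedral or generalized quaternion defect groups. Erdmann [E] described their basic algebras, starting from the shape of the stable Auslander–Reiten quiver. Such blocks have at most three simple modules, and it is natural to ask what the same shapes imply for arbitrary symmetric algebras.

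Algebras are finite-dimensional and basic over an algebraically closed field $K$, and modules are finite-dimensional right modules. Self-injective algebras $A$ and $B$ are *socle equivalent* if $A/\operatorname{soc}A\cong B/\operatorname{soc}B$. We write $\Gamma_A^s$ for the stable Auslander–Reiten quiver. A component has *type A* if it is $\mathbb Z\mathbb A_\infty^\infty$ or $\mathbb Z\widetilde{\mathbb A}_n$ with $n\ge1$. It has *type D* if it is $\mathbb Z\mathbb D_\infty$ or $\mathbb Z\widetilde{\mathbb D}_n$ with $n\ge4$.

Erdmann and Skowroński [ES1, Theorem 1] classified the algebras of *generalized dihedral type*. These are the indecomposable tame symmetric algebras with at least two simple modules whose stable components are tubes of rank $1$, tubes of rank $3$ fixed by the syzygy operator $\Omega$, and at least one component of type A. In the introduction of [ES4] they ask for a similar homological description of the algebras which generalize semidihedral blocks. There components of type D appear, and the algebras are no longer biserial.

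We give such a description. It involves the *skew hybrid algebras* $H(Q,f,m,\mathcal T,\Sigma)$ of Section 3. These arise from Brauer graph algebras by imposing quaternion relations on a set $\mathcal T$ of arrows and making a set $\Sigma$ of loops idempotent.

**Theorem 1.** *Let $A$ be an indecomposable representation-infinite symmetric algebra. The following are equivalent.*

1. *$\Gamma_A^s$ has a component of type A or D, and no component $\mathbb Z\mathbb A_\infty$.*
2. *Every component of $\Gamma_A^s$ is a stable tube or has type A or D, and not all components are tubes.*
3. *$A$ is socle equivalent to a skew hybrid algebra $H(Q,f,m,\mathcal T,\Sigma)$.*

*In this case $A$ is tame. If $\operatorname{char}K\ne2$, then $A$ is isomorphic to an algebra as in (3). If there is no component of type D, one can take $\mathcal T=\Sigma=\emptyset$.*

Compared with [ES1], components of type D are allowed. Nothing is assumed about tameness, the tubes, the action of $\Omega$ or the number of simple modules. The algebras of [ES1] form the case where $\mathcal T=\Sigma=\emptyset$, $Q$ has at least two vertices, and all $f$-orbits have length at most three.

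**Corollary 2.** *If an indecomposable wild symmetric algebra has a stable component of type A or D, then it has a component $\mathbb Z\mathbb A_\infty$.*

**Corollary 3.** *Let $A$ be an indecomposable symmetric algebra with both periodic and non-periodic stable components. If no component is of the form $\mathbb Z\mathbb A_\infty$ or $\mathbb Z\widetilde{\mathbb E}_n$, then $A$ is socle equivalent to a skew hybrid algebra.*

We do not treat components $\mathbb Z\widetilde{\mathbb E}_n$, or algebras all of whose stable components are tubes.

The relations in (3) have appeared before. For $\Sigma=\emptyset$ they are essentially those of hybrid algebras [ES4], and for $\mathcal T=\emptyset$ those of skew Brauer graph algebras [GGV, S]. Both kinds occur in Demonet's algebras of partial triangulations [D]. What is new is the characterization. For Brauer graph algebras, (3) ⇒ (2) is in [ES2]. For tame symmetric algebras with $2$-regular Gabriel quiver, the possible tree classes are found in [ES4]. The recognition theorems of [AZ, CLLX] start from a stable equivalence with a special biserial algebra.

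Our method owes the link between irreducible maps and waists of functors to Auslander and Reiten [AR1, AR2]. Lemma 5.2 is related to Krause's work on kernels of irreducible maps [Kr]. The degeneration argument for tameness and the resolutions of simple modules in Section 7 are modelled on [ES5].

Section 2 recalls known facts, and Section 3 introduces the algebras. Section 4 studies modules whose stable Hom-functor is nearly uniserial. Section 5 produces such a module from (1). Section 6 recovers the algebra from this module by induction. Section 7 completes the proofs.

## 2. Stable Auslander–Reiten components

Let $A$ be symmetric, with radical $J$ and symmetrizing form $\varphi$, and let $D$ be the $K$-duality. We write $(X,Y)$ for stable homomorphisms and $[1]=\Omega^{-1}$. Then $\tau=\Omega^2$, and there is a Serre duality $(Y,\Omega X)\cong D(X,Y)$. It is given by traces on the spaces $(X,\Omega X)$ satisfying $\operatorname{tr}(gh)=\operatorname{tr}(\Omega(h)g)$. The connecting map of an Auslander–Reiten triangle is called *almost vanishing*. It has non-zero trace.

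An additive function on a component is understood to be $\tau$-invariant with non-negative integer values. If $W\cong\tau W$, then $\dim(W,-)$ is additive on every component containing no summand of $W$ or $W[1]$.

**Proposition 2.1** ([HPR], [Z]). *Let $A$ be indecomposable and representation-infinite. Periodic components of $\Gamma_A^s$ are tubes, and the others have the form $\mathbb Z\Delta$. A non-zero additive function vanishes nowhere, and on a tube it is unbounded. If $\mathbb Z\Delta$ carries one, then $\Delta$ is Euclidean or of type $\mathbb A_\infty$, $\mathbb A_\infty^\infty$ or $\mathbb D_\infty$. If this function is bounded by $2$, the component has type A or D.*

**Lemma 2.2.** *If $A$ is indecomposable, its non-projective indecomposable modules cannot be divided into two non-empty $\Omega$-stable classes with no non-zero stable maps from the first to the second.*

*Proof.* By Serre duality there would be no maps in either direction. The Gabriel quiver is connected, so all simple modules would lie in one class. But every non-projective module has a non-zero stable map to a simple module. ∎

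Socle equivalent symmetric algebras have the same non-projective indecomposable modules, the same irreducible maps between them, and isomorphic stable Auslander–Reiten quivers. We also use the following theorems.

- Special biserial algebras are tame [WW].
- An algebra which degenerates to a tame algebra is tame [G].
- Over a tame algebra, almost all indecomposable modules of a given dimension are fixed by $\tau$ [CB, Theorem D].
- A representation-infinite algebra has infinitely many indecomposable modules of some dimension [Ba, Bo].

## 3. Skew hybrid algebras

Let $Q$ be a finite connected quiver in which exactly two arrows start and exactly two end at each vertex. Let $f$ be a permutation of the arrows with $s(f\alpha)=t(\alpha)$. Its orbits are called *faces*. Write $\bar\alpha$ for the other arrow starting at $s(\alpha)$, and put $g(\alpha)=\overline{f(\alpha)}$.

Let $m$ be a positive integer-valued function on the $g$-orbits, and let $\ell_\alpha$ be $m_\alpha$ times the length of the $g$-orbit of $\alpha$. Let $B_\alpha$ and $A_\alpha$ be the paths $\alpha\,g(\alpha)g^2(\alpha)\cdots$ of lengths $\ell_\alpha$ and $\ell_\alpha-1$. A *monomial* is an initial subpath of some $B_\alpha$, where $B_\alpha$ and $B_{\bar\alpha}$ count as one monomial. Thus $\ell_\alpha+\ell_{\bar\alpha}$ monomials start at $s(\alpha)$.

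Choose disjoint $f$-stable sets $\mathcal T$ and $\Sigma$ of arrows such that

- $f^3(\alpha)=\alpha$ and $\ell_\alpha\ge2$ for $\alpha\in\mathcal T$;
- $f(\varepsilon)=\varepsilon$ for $\varepsilon\in\Sigma$;
- some arrow lies outside $\mathcal T\cup\Sigma$.

Arrows in $\Sigma$ are *special*, and arrows outside $\mathcal T\cup\Sigma$ are *plain*. The *skew hybrid algebra* $H(Q,f,m,\mathcal T,\Sigma)$ is the quotient of $KQ$ by the relations
$$\alpha f(\alpha)=\begin{cases}0&\alpha\text{ plain},\\ A_{\bar\alpha}&\alpha\in\mathcal T,\\ \alpha&\alpha\in\Sigma,\end{cases}\qquad\qquad B_\alpha=B_{\bar\alpha},\tag{R}$$
and by all paths containing at least $N$ non-special arrows, for $N$ large. Proposition 3.2 shows that it does not depend on $N$.

For example, take one vertex and two $f$-fixed loops $\alpha,\varepsilon$, with $\alpha$ plain. Then $\alpha^2=0$ and $(\alpha\varepsilon)^m=(\varepsilon\alpha)^m$, while $\varepsilon^2$ equals $0$, $(\alpha\varepsilon)^{m-1}\alpha$ or $\varepsilon$. For $m\ge2$ the first two choices give local algebras of dihedral and semidihedral type. The third has two simple modules.

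We need a slightly more flexible notion. A *standard presentation* of a symmetric algebra $A$ consists of data as above and a surjection $KQ\to A$ with the following properties.

- Non-special arrows map into $J$.
- The relations (R) hold, except that for a non-special $f$-fixed loop $\alpha$ a term $b_\alpha B_\alpha$, with $b_\alpha\in K$, may be added to the value of $\alpha^2$. The face is *deformed* if $b_\alpha\neq0$.
- Some plain face is not deformed.
- $B_\alpha\ne0$ for all $\alpha$, and $A_{\bar\varepsilon}\ne B_\varepsilon$ for $\varepsilon\in\Sigma$.

**Lemma 3.1.** *Given such data, there is a degree function $\theta:Q_1\to\mathbb Q_{\ge0}$, vanishing exactly on $\Sigma$, such that $\theta(B_\alpha)=1$ for all $\alpha$, and $\theta(\alpha f(\alpha)f^2(\alpha))<1$ whenever $\alpha$ lies in $\mathcal T$ or in a deformed face.*

*Proof.* Call the faces of $\alpha$ and $\bar\alpha$ adjacent. Let $d(\alpha)$ be the distance from the face of $\alpha$ to the set of undeformed plain faces. Put $w_d=1$ for the largest distance $d$, and $w_{d-1}=5w_d^2$ in general. Give special loops mass $0$ and any other arrow $\alpha$ mass $w_{d(\alpha)}$. Let $\theta(\alpha)$ be the mass of $\alpha$ divided by the total mass of $B_\alpha$.

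A non-special face at distance $d\ge1$ contains an arrow $\beta$ with $d(\bar\beta)=d-1$. Here $\bar\beta$ is not special, since a special face has only one neighbour. The $g$-orbits of $\beta$ and $f^{-1}\beta$ contain $f^{-1}\bar\beta$ and $\bar\beta$ respectively. So $\beta$ and $f^{-1}\beta$ have degree at most $1/(5w_d)$. This settles faces of length one. If the face has length three, $B_{f\beta}$ has at least two non-special letters, so $\theta(f\beta)\le1-1/(2w_d)$. ∎

**Proposition 3.2.** *The algebra $H=H(Q,f,m,\mathcal T,\Sigma)$ is symmetric and tame, and the monomials form a basis.*

*Proof.* Filter $H$ by $\theta$. For $\alpha\in\mathcal T$, the path $A_{\bar\alpha}$ has larger degree than $\alpha f(\alpha)$. So the associated graded algebra satisfies (R) with $\mathcal T=\emptyset$. There $B_\alpha\alpha=B_{\bar\alpha}\alpha=0$ for non-special $\alpha$, and $B_\varepsilon\varepsilon=B_\varepsilon$ for special $\varepsilon$. Hence the monomials span $H$, and paths of degree greater than $1$ vanish.

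We define a function $\varphi$ on closed paths up to rotation. Rewrite cyclically consecutive arrows $\alpha f(\alpha)$ by (R), and replace paths of degree greater than $1$ by $0$. This process terminates. Assign the value $1$ if the result is some $B_\alpha$, and $0$ otherwise.

Disjoint rewriting steps commute. Overlapping steps give different results only on $\alpha f(\alpha)f^2(\alpha)q$ with $\alpha\in\mathcal T$, where they give $B_{\bar\alpha}q$ and $B_\alpha q$. Both have value $1$ if $\theta(q)=0$, and value $0$ otherwise. By induction on the rewriting, $\varphi$ is well defined. Extended by zero on non-closed paths, it is a symmetric linear form on $H$.

For a monomial $p$, let $p^*$ be the monomial such that $pp^*$ is the path $B_\alpha$. Then $\varphi(pp^*)=1$. If $\varphi(pq)\ne0$ for another monomial $q$, then either $\theta(q)<\theta(p^*)$, or $q$ arises from $p^*$ by adding special loops at its ends. So the Gram matrix is triangular and invertible. This proves symmetry and the statement on the basis.

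It follows that $H$ degenerates to its associated graded algebra $H(Q,f,m,\emptyset,\Sigma)$. In the latter, replace each special $\varepsilon$ by $s\varepsilon$ and $\bar\varepsilon$ by $s^{-1}\bar\varepsilon$. The only relation which changes becomes $\varepsilon^2=s\varepsilon$. At $s=0$ we obtain the special biserial algebra $H(Q,f,m,\emptyset,\emptyset)$. So $H$ is tame. ∎

**Lemma 3.3.** *Suppose $A$ has a standard presentation.*

1. *The monomials form a basis, and those of degree $1$ span $\operatorname{soc}A$. Hence $A$ is socle equivalent to $H(Q,f,m,\mathcal T,\Sigma)$, and isomorphic to it if no face is deformed.*
2. *$\varphi(B_\alpha)$ is non-zero and independent of $\alpha$.*
3. *If $\alpha$ lies in an undeformed plain face, then $\dim\alpha A=\ell_\alpha$, and the kernel of $e_{t(\alpha)}A\to\alpha A$ is $f(\alpha)A$. Different arrows of this kind generate non-isomorphic modules, unless $A\cong K[x]/(x^2)$.*

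*Proof.* (1) The associated graded algebra of $A$ is a quotient of $H(Q,f,m,\emptyset,\Sigma)$. By the proof above, every non-zero graded ideal of the latter meets degree $1$. It therefore contains some $B_\alpha$ or $A_{\bar\varepsilon}-B_\varepsilon$. These elements are non-zero in $A$, and paths of larger degree vanish there. So the quotient map is bijective, and the claims follow.

(2) The space $KB_\alpha$ is a non-zero right ideal. The value $\varphi(B_\alpha)$ is unchanged under $\alpha\mapsto g(\alpha)$ and $\alpha\mapsto\bar\alpha$.

(3) The modules $\alpha A$ and $f(\alpha)A$ contain $\ell_\alpha$ and $\ell_{f\alpha}$ monomials, and these numbers add up to $\dim e_{t(\alpha)}A$. If two different arrows generate isomorphic modules, then comparing socles shows that they are $\alpha$ and $\bar\alpha$. The isomorphism extends to an automorphism of $e_{s(\alpha)}A$, which acts as a scalar on the top of the radical. Hence $\alpha A$ and $\bar\alpha A$ both equal this radical. Their intersection is the socle, so $A\cong K[x]/(x^2)$. ∎

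## 4. Semichain modules

In this section $A$ is any symmetric algebra. Let $U\neq0$ be a module without projective summands, and put $F=F_U=(U,-)$. We write $\langle x\rangle$ for the subfunctor generated by $x$. We call $U$ a *semichain module* if:

- **(S1)** $\dim F(X)\le2$ for every indecomposable $X$;
- **(S2)** whenever subfunctors $G,G'$ are incomparable, $G/(G\cap G')$ is simple, and the indecomposable $X$ supporting it has $\dim F(X)=1$.

The property is preserved by $\Omega^{\pm1}$ and, by Serre duality, by $D$. Condition (S2) has the following consequence:

- **(N)** if $G_1\subseteq G_2$ are both incomparable with $G$, then $G_1=G_2$.

Indeed, $G/(G\cap G_1)$ is simple, so $G\cap G_1=G\cap G_2$. Also $G_2/(G\cap G_2)$ is simple, and $G_1$ has non-zero image in it.

**Lemma 4.1.** *Every submodule of a semichain module $U$ lies between two consecutive terms of the radical series, and each radical layer has length at most $2$. If $W,W'$ are incomparable submodules, then $W/(W\cap W')$ is simple. If moreover $U/W$ is indecomposable, then $\dim F(U/W)=1$.*

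*Proof.* Put $G_W=\langle U\to U/W\rangle$. Then $G_{W'}\subseteq G_W$ if and only if $(1-z)W\subseteq W'$ for an endomorphism $z$ factoring through a projective module. Such a $z$ maps $U$ into its radical, so $1-z$ is invertible. Hence $W\mapsto G_W$ reverses strict inclusions. A submodule between consecutive radical powers is stable under every such $z$. If one of $W,W'$ is of this kind, then $G_{W'}\subseteq G_W$ is equivalent to $W\subseteq W'$. By (N), layers have length at most $2$.

Let $r$ be maximal with $0\neq W\subseteq UJ^r$, and suppose $W\not\supseteq UJ^{r+1}$. The image of $W$ in $UJ^r/UJ^{r+1}$ is then proper, so it has a non-zero complement $W''/UJ^{r+1}$. Now $W$ is incomparable with both $UJ^{r+1}$ and $W''$, contrary to (N). The remaining claims follow, the last by (S2). ∎

In particular, the top and the socle of $U$ are multiplicity-free of length at most $2$.

Put $U_k=\Omega^kU$. We call the projective cover sequence
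$$0\to U_{k+1}\to P_k\to U_k\to0$$
the *side* $k$. For the side $0$ we write
$$P=P_0=uA,\qquad M=U_1,\qquad R=\operatorname{rad}U,\qquad R'=M/\operatorname{soc}M .$$

**Lemma 4.2.** *The side $0$ has exactly one of the following forms. In the first two, $P$ is indecomposable with socle $S$, and $E=\operatorname{rad}P/S$.*

- *Split: $\operatorname{rad}P=M+N$ and $M\cap N=S$ for some submodule $N$. Thus $E\cong R'\oplus R$.*
- *Almost split: the sequence $0\to R'\to E\to R\to0$ is almost split.*
- *Double: $P=e_1A\oplus e_2A$, and $M$ is the fibre product of $e_1J$ and $e_2J$ over an isomorphism $e_1J/\operatorname{soc}\cong e_2J/\operatorname{soc}$. Both $R$ and $R'$ are isomorphic to this common quotient.*

*If $F$ is uniserial, the side is split.*

*Proof.* Let $P$ be indecomposable, and consider $x:M\to\operatorname{rad}P$ and $y:M\to R'$ in $F_M$. A map from $M$ is stably zero exactly when it extends to $P$. Maps $P\to\operatorname{rad}P$ kill $S$, so $x\notin\langle y\rangle$. If $y\in\langle x\rangle$, then $y$ extends to $\operatorname{rad}P$ and the side is split.

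Otherwise $\langle y\rangle/(\langle x\rangle\cap\langle y\rangle)$ is simple. This functor is the cokernel of $\operatorname{Hom}(E,-)\to\operatorname{Hom}(R',-)$. So $0\to R'\to E\to R\to0$ is the direct sum of an almost split sequence and a split sequence. If the split sequence had non-zero first term, the other component of $y$ would generate a smaller subfunctor incomparable with $\langle x\rangle$, contrary to (N). By duality its last term is zero too.

Now let $P=e_1A\oplus e_2A$, with socle $S_1\oplus S_2$. Consider $x_r:M\to e_rJ$ and $\pi:M\to M/S_2$. Restriction to the socle shows that $\langle x_1\rangle\subseteq\langle\pi\rangle$ are both incomparable with $\langle x_2\rangle$. Hence they are equal, and $\pi(1-z)=hx_1$ with $z$ nilpotent and $h:e_1J\to M/S_2$. Since $x_1(M)$ is a quotient of $M/S_2$, the map $h$ sends it bijectively onto $M/S_2$. Then $h$ is injective on the socle, hence injective, and $x_1(M)=e_1J$. So $x_1$ induces $M/S_2\cong e_1J$. The same holds for $x_2$. ∎

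Sides $k$ and $l$ are *complementary* if $P_k\cong P_l$ is indecomposable and, under this identification, $U_{k+1}+U_{l+1}$ is the radical and $U_{k+1}\cap U_{l+1}$ is the socle. By Nakayama's lemma this does not depend on the identification. Complementary sides are split.

We call $U$ a *monogon* if, for some $k$, the modules $P_k$ and $P_{k+1}$ have a common summand and the sides $k,k+1$ are not complementary. A monogon is *twisted* if $\Omega U\not\cong U$.

**Lemma 4.3.** *Let $U$ be a monogon. Then all $P_k$ are isomorphic, $\Omega^2U\cong U$, and no two consecutive sides are complementary. If $U$ is twisted, there are $a,\tilde a\in uAu$ such that:*

1. *$aA\cong U$, and each of $aA$, $\tilde aA$ is the annihilator in $P$ of the other generator;*
2. *$z=a-\tilde a$ lies in $\operatorname{soc}^2A$, and $a^2=az$ and $\tilde a^2=-z\tilde a$ are non-zero elements of the socle;*
3. *if $P$ is indecomposable, then $U$ has length at least $3$;*
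4. *if $u=e_1+e_2$, then $z$ commutes with $e_1$, and the four elements $e_rae_s$ form a basis of $uJ/uJ^2$, as do the $e_r\tilde ae_s$.*

*Proof.* We may take $k=0$. We first show that
$$P_0\cong P_1\quad\text{and}\quad U_1/\operatorname{soc}\cong U_2/\operatorname{soc}.\tag{4.1}$$

Both end terms of a double side have the length of $e_1A$. Hence a double side has no common summand with a neighbouring side which is not double.

Suppose both sides are double. If $U_1$ is semisimple, everything is clear. Otherwise $\operatorname{soc}U_1\subseteq\operatorname{rad}U_1$ by Lemma 4.1. All summands of $P_0$ and $P_1$ have the same module $\operatorname{rad}/\operatorname{soc}$, namely $U_1/\operatorname{soc}\cong\operatorname{rad}U_1\cong U_2/\operatorname{soc}$. Its top shows that each vertex of $P_1$ has an arrow to the common vertex. Its socle shows that all arrows to that vertex come from vertices of $P_0$. This gives (4.1).

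Suppose $P_0=P_1=P$ is indecomposable. Consider
$$\mu:\ U_1/S\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }\operatorname{rad}U_1,$$
where $\iota$ comes from side $0$ and $\pi$ from side $1$. Its kernel is $(U_1\cap U_2)/S\neq0$. Its source and target are indecomposable of the same length, so $\mu$ is neither injective nor surjective. If exactly one side were split, $\mu$ would be irreducible, which is impossible.

If both sides are split, then $U_1/S$ is a summand of $U_2/S$. If it were a proper summand, side $2$ would be double and would contain $P$. This was excluded above.

If both sides are almost split, factor $\mu=jp$ through its image. Then $p=p'\iota$ and $j=\pi j'$ for some $p',j'$. The map $\pi(1-j'p')$ kills $\iota$, so it factors through $E\to\operatorname{rad}U_0$. It does not lie in the square of the radical of $\operatorname{mod}A$, because $j'p'$ is not invertible. Hence $\operatorname{rad}U_0\cong\operatorname{rad}U_1$, and applying $\tau$ gives (4.1).

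By (4.1) there are surjections $P\to U_1$ and $P\to U_2$ which agree modulo socles. Identify $U_2$ with the kernel of the first, and let the second be left multiplication by $a$. Then $aA=U_2$ and $a^2\in\operatorname{soc}A$. If $a^2=0$, then $\Omega U\cong U$ by lengths. The same holds if $P$ is indecomposable and $U_1$ has length $2$, since then $\mu=0$.

In the remaining cases, Lemma 4.2 shows that $a\notin J^2$ if $P$ is indecomposable, and that the $e_rae_s$ form a basis of $uJ/uJ^2$ otherwise. The form $\varphi$ pairs $J/J^2$ with $\operatorname{soc}^2A/\operatorname{soc}A$. So there is $z\in u(\operatorname{soc}^2A)u$, commuting with the $e_r$, such that $az=za=a^2$. Put $\tilde a=a-z$. Then $a\tilde a=\tilde aa=0$, so $\tilde aA$ is a quotient of $U_1$ contained in $U_3$.

We claim $\tilde aA\cong U_1$. If $P$ is indecomposable, then $\tilde aA/S\cong aA/S$, and lengths agree. Otherwise let $P\to U_1\subset P$ be multiplication by $a'$. Then $\tilde a=va'$ for some $v\in uAu$, and $v$ is a unit because $e_1\tilde ae_2$ and $e_2\tilde ae_1$ are not in $J^2$. The claim follows, and lengths give $U_3=\tilde aA\cong U_1$. The other assertions follow, after interchanging $a$ and $\tilde a$ if necessary. ∎

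We now remove the side $0$. Put
$$e=1-u,\quad A'=eAe,\quad L=uAe,\quad U'=Ue,\quad \bar A=A/AeA,\quad I=\{x\in uAu\mid xL=0\}.$$
Then $A'$ is symmetric, $eAu=\operatorname{Hom}_{A'}(L,A')$, and $I=(AeA)^\perp\cong D\bar A$ as bimodules. The socle of $A'$ lies in that of $A$, so $L$ and $U'$ have no projective summands. A module $X$ *avoids* $u$ if $Xu=0$. A module $X$ whose top and socle avoid $u$ is determined by $Xe$, being the image of $Xe\otimes_{A'}eA\to\operatorname{Hom}_{A'}(Ae,Xe)$.

**Lemma 4.4.** *Assume $U'\ne0$.*

1. *Suppose that $\operatorname{soc}U$ avoids $u$. Then $U'$ is a semichain $A'$-module, and its functor is uniserial if $F$ is.*
2. *The same conclusions hold if some $\rho\in uAu$ has kernel and image $M$ on $P$, and $\operatorname{rad}P=M+PeA$.*
3. *Suppose that the side is almost split, and that $\operatorname{top}R$ and $\operatorname{soc}R'$ avoid $u$. Then $0\to Me\to L\to U'\to0$ is almost split.*

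*Proof.* Conditions (S1) and (S2), and uniseriality, pass from $F$ to $F\iota$ for any fully faithful functor $\iota$. Put $C=\operatorname{Hom}_{A'}(Ae,Y)$ for an $A'$-module $Y$.

In (1), take $\iota Y=C$. The injective hull of $U$ restricts to an injective module, so $F\iota\cong F_{U'}$.

In (2), take the submodule $\iota Y=CeA+\{x\in Cu\mid x\rho=0\}$ of $C$. This also defines a fully faithful functor. We have $Cu=\operatorname{Hom}_{A'}(L,Y)$, and $CeAu$ consists of the maps factoring through projective modules. Hence
$$F(\iota Y)=\{x\in Cu\mid x\rho=0\}/CeAu\rho\cong(L/\rho L,Y)=F_{U'}(Y).$$

In (3), the minimal projective presentation of $R$ lies in $\operatorname{add}eA$, since $R'=\tau R$. So $R\cong U'\otimes_{A'}eA$. By adjunction, $U'$ is indecomposable and $L\to U'$ is right almost split. Its kernel $Me\cong\Omega^2U'$ is indecomposable. ∎

**Lemma 4.5.** *Let $aA$, $\psi A$, $cA$ be consecutive syzygies of an indecomposable semichain module, where $a,\psi,c$ are the differentials of a minimal resolution. Let $s\in\operatorname{soc}(cA)$ satisfy $\varphi(s)\ne0$. Then the map $\psi A\to cA$, $\psi\mapsto s$, represents the almost split sequence ending in $aA$.*

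*Proof.* Split extensions are represented by the elements of $cA\psi$. The form $\varphi$ vanishes on these, as $\psi c=0$. So our class is non-zero. Nilpotent endomorphisms of $cA$ kill its multiplicity-free socle, and hence kill the class. ∎

## 5. Fibres of irreducible morphisms

In this section $A$ satisfies condition (1) of Theorem 1, and we work in the stable category. A *waist* of a functor is a subfunctor comparable with all subfunctors. We put $\operatorname{rad}^\omega=\bigcap_j\operatorname{rad}^j$ and $\operatorname{soc}^\omega=\bigcup_j\operatorname{soc}^j$.

In a component $\mathbb Z\Delta$ of type A or D, give weight $1$ to the modules over vertices of valency one, and weight $2$ to the others. Extend the weight additively to direct sums. A *rung* is an irreducible morphism $X\to Y$ between objects of weight $2$, at least one of which is indecomposable. Every component of type A or D contains rungs.

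**Lemma 5.1.** *Let $Y[-1]\xrightarrow{y}U\xrightarrow{x}X\to Y$ be a triangle in which $X\to Y$ is a rung. There are rungs $X_c\to Y_c$, for $c\in\mathbb Z$, with fibres $x_c:U\to X_c$ and $x_0=x$, such that:*

- *each $G_c=\langle x_c\rangle$ is a waist of $F_U$, and $G_{c+1}=\operatorname{rad}G_c$;*
- *$G_c/G_{c+1}$ is the direct sum of the simple functors at the summands of $X_c$.*

*Moreover, $U$ is indecomposable and $x,y\in\operatorname{rad}^\omega$.*

We call the sequence $(G_c)$ a *ladder*.

*Proof.* For $t:U\to T$, the rung factors as $X\to T'\to Y$, where $T'$ is the homotopy pushout of $x$ and $t$. If the first map splits, then $x\in\langle t\rangle$. If the second splits, then $t\in\langle x\rangle$. So $\langle x\rangle$ is a waist. It is proper and non-zero, so $U$ is indecomposable.

The rung is the first component in a direct sum of Auslander–Reiten triangles
$$X\to Y\oplus X_1\to\tau^{-1}X$$
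in which $X_1\to\tau^{-1}X$ is a rung. This is clear if $X$ is indecomposable. If the rung is $(p,p'):X'\oplus X''\to Y$, add the triangles starting at $X'$ and $X''$. Then change basis in $Y\oplus Y$ so that the two components become $(p,p')$ and $(0,p')$.

The resulting square is homotopy cartesian. So the new rung has fibre $x_1:U\to X\to X_1$, and $x_1$ generates $\operatorname{rad}G_0$. The dual construction gives $x_{-1}$, and we iterate in both directions. Each $x_c$ is left minimal, because rungs are radical maps. This identifies $G_c/G_{c+1}$. Finally $G_0=\operatorname{rad}^cG_{-c}$ for all $c\geq 0$, so $x\in\operatorname{rad}^\omega$. The claim for $y$ is dual. ∎

Fix such a triangle, and put $F=F_U$ and $G=\langle x\rangle$.

**Lemma 5.2.** *The module $U$ lies at the mouth of a tube. For every module $T$ and all large $j$,*
$$G(\tau^jT)\subseteq(\operatorname{soc}^\omega F)(\tau^jT),\qquad(\operatorname{rad}^\omega F)(\tau^{-j}T)\subseteq G(\tau^{-j}T).\tag{5.1}$$

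*Proof.* Put $V_j=\tau^{-j}U$, $L_0=0$ and $L_1=U$. As long as $L_j$ is indecomposable, define $L_{j+1}$ by the Auslander–Reiten triangle $L_j\to L_{j+1}\oplus\tau^{-1}L_{j-1}\to\tau^{-1}L_j$. Suppose $L_1,\dots,L_n$ are indecomposable. Pasting the Auslander–Reiten triangles in the wing below $L_{n+1}$ gives triangles
$$L_j\to L_{j+1}\xrightarrow{p_j}V_j\xrightarrow{\delta_j}L_j[1]\qquad(0\le j\le n)$$
with the usual properties:

- $p_{j-1}[1]\delta_j$ is almost vanishing for $j\geq1$;
- $U\to L_{j+1}$ minimally generates $\operatorname{rad}^jF$;
- $p_j$ minimally generates $\operatorname{rad}^j(-,V_j)$.

Since $x\in\operatorname{rad}^\omega$, it extends to a map $\hat x:L_{n+1}\to X$. In particular $L_{n+1}\neq0$. Let $Z_j$ be the cone of $\hat x|_{L_j}$. The octahedral axiom gives triangles
$$V_j\xrightarrow{v_j}Z_j\to Z_{j+1}\xrightarrow{w_j}V_j[1].$$
Here $v_0=x$, the map $v_jp_j$ is the composite $L_{j+1}\to X\to Z_j$, and $w_jv_{j+1}=p_j[1]\delta_{j+1}$. We claim that
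$$\tau^{-j}x\in\langle v_j\rangle\qquad(0\le j\le n).\tag{5.2}$$
If this holds for $j$, then $(\tau^{-j}x)[1]\,w_j=0$. If it fails for $j+1$, the waist property gives $v_{j+1}=h\,\tau^{-j-1}x$ for some $h$. Then
$$\operatorname{tr}(w_jv_{j+1})=\operatorname{tr}\big((\tau^{-j}x)[1]\,w_jh\big)=0,$$
although $w_jv_{j+1}$ is almost vanishing. This proves (5.2).

Suppose $L_{n+1}=E_1\oplus E_2$ with both summands non-zero. The component $U\to E_1$ is not in $\operatorname{rad}^{n+1}$, so it is not in $G$. Hence $x$ factors through it, and we may choose $\hat x$ to vanish on $E_2$. By (5.2), $(\tau^{-n}x)p_n$ vanishes on $E_2$. So $p_n|_{E_2}$ factors through $\tau^{-n}y\in\operatorname{rad}^\omega$, contradicting the minimality of $p_n$. Thus all $L_j$ are indecomposable, and $U$ lies at the end of a component of tree class $\mathbb A_\infty$. By hypothesis this component is a tube.

Now let $n$ be arbitrary, and let $K_j$ be the kernel of $(X,T)\to(L_j,T)$. These subspaces decrease with $j$. If $\langle\tau^{-j}x\rangle(T)\not\subseteq\langle\delta_j\rangle(T)$, then (5.2) gives $h:Z_j\to T$ with $hv_jp_j\ne0$, so $K_j\ne K_{j+1}$. This happens for at most $\dim(X,T)$ values of $j$, whatever $n$ is. By Serre duality, $\langle\delta_j\rangle$ has the same length as $(-,V_j)/\operatorname{rad}^j$, which is finite. This proves the first inclusion in (5.1). The second follows by applying the dual statement to the waist $G^\perp=\langle\Omega y\rangle$ of $(-,\Omega U)\cong DF$. ∎

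**Proposition 5.3.** *The fibre $U$ of a rung is a semichain module. If there is no component of type D, then $F_U$ is uniserial.*

*Proof.* Since $U$ lies at the mouth of a tube, all $\operatorname{rad}^jF$ and $\operatorname{soc}^jF$ are waists. The layers of these two series are simple. They are supported along the ray starting at $U$ and the coray ending at $\Omega U$, respectively.

Let $T$ be indecomposable and $0\ne t\in F(T)$. If $T$ is periodic, (5.1) shows that $\langle t\rangle$ is some $\operatorname{rad}^jF$ or $\operatorname{soc}^jF$. So $\dim F(T)\le2$. It also follows that a non-zero map from $U$ to a module at the mouth of a tube is invertible or almost vanishing.

Let $T$ be non-periodic. Call $t$ *placed* if $G_{c+1}\subsetneq\langle t\rangle\subseteq G_c$ for some ladder in $F$ and some $c$. We claim that $t$ is placed. Suppose it is not.

By Proposition 2.1, the component of $T$ is $\mathbb Z\Delta$ with $\Delta$ Euclidean, $\mathbb A_\infty^\infty$ or $\mathbb D_\infty$. On this component $\operatorname{soc}^\omega F$ vanishes and $\operatorname{rad}^\omega F$ equals $F$. After shifting the rung by a suitable power of $\tau$ fixing $U$, we may assume by (5.1) that $t\notin G$.

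Write the minimal left almost split map as $T\to E_1\oplus E_2$, so that $t$ has image $(t_1,0)$ with $t_1$ left minimal. Then $E_1\ne0$. Each component $t'$ of $t_1$ on an indecomposable summand lies in $\operatorname{rad}\langle t\rangle$ but not in $\operatorname{rad}^2\langle t\rangle$. For any ladder, $\langle t\rangle$ is contained in all its members or contains all of them. In the second case they all lie in $\operatorname{rad}^2\langle t\rangle$. Hence $t'$ is not placed, and $t'\notin G$.

If $\Delta$ is infinite and $T$ has weight $2$, then $E_2$ has no indecomposable summand of weight $2$. Otherwise $t$ would be killed by a rung and would factor through its fibre $V$. By Lemma 5.2 and the periodic case, the map $U\to V$ would be invertible, since an almost vanishing one would give $t=0$. Then $t$ would be placed.

We can therefore repeat the passage from $t$ to $t'$ forever while staying in finitely many $\tau$-orbits. For finite $\Delta$ this is automatic. For infinite $\Delta$ we alternate between two adjacent orbits of weight $2$. All elements obtained lie outside $G$, contradicting the second inclusion in (5.1). The claim follows.

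Thus the only incomparable pairs of subfunctors are the pairs strictly between $G_{c+1}$ and $G_c$, where $X_c$ is a sum of two modules of weight $1$. It remains to show that $d=\dim F(T)$ is at most the weight of $T$.

There are $d$ elements $t\in F(T)$ generating strictly decreasing subfunctors. Their cones $C$ are pairwise non-isomorphic, because
$$\dim(C,T)=\dim(T,T)+\dim F(T[-1])-\dim\langle t\rangle(T)-\dim\langle t\rangle(T[-1]).$$
If $T$ has weight $2$, each cone is the target of a rung starting at $T$. If $T$ has weight $1$, each cone is $\tau^{-1}T'$, where $T\oplus T'$ is the source of a rung. Unless $\Delta=\widetilde{\mathbb D}_4$, there are at most two possibilities in the first case and one in the second.

If $\Delta=\widetilde{\mathbb D}_4$, every ladder in the component runs through the whole central $\tau$-orbit. By (5.1), each member of one such ladder lies between two members of any other, so the ladders coincide. A ladder meets each module at most once, so $d\le1$. ∎

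## 6. Algebras with a semichain module

**Proposition 6.1.** *Let $A$ be a symmetric algebra with symmetrizing form $\varphi$. Let $U$ be a semichain module which is not a twisted monogon and is annihilated by no block of $A$. Then $A$ has a standard presentation with an arrow $\alpha$ in an undeformed plain face such that $U\cong\alpha A$. It can be chosen so that:*

- *$\varphi(\alpha)=0$ if $f(\alpha)=\alpha$;*
- *no face is deformed if $\operatorname{char}K\ne2$;*
- *$\mathcal T=\Sigma=\emptyset$ if $F_U$ is uniserial.*

*Proof.* We use induction on the number of simple modules, and the notation of Section 4. By Lemma 3.3(3), we may replace $U$ by any $U_k$.

Whenever we pass to $A'$, Lemma 4.4 will show that $U'$ is a semichain module, and $L$ will be an extension of two modules in the $\Omega$-orbit of $U'$. A block of $A'$ annihilating $L$ would be a block of $A$ annihilating $U$. So the induction hypothesis applies once we know that $U'$ is not twisted. It gives a presentation of $A'$ with $U'\cong aA'$. We then write $B_a=aw$ and $\psi=f(a)$.

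**Step 1. Monogons.** Suppose $U$ is a monogon, so that $\Omega U\cong U$. Choose $\rho\in uAu$ with kernel and image $M$ on $P$. Then
$$F(X)=\{x\in Xu\mid x\rho=0\}/X\rho .$$
After adding a suitable element of the socle, we have $\varphi(\rho)=0$.

If the side is double, no arrow leaves its two vertices, so $L=0$. Otherwise $R\ne0$. Suppose $S$ occurs in $\operatorname{top}R$. Then $U$ has a quotient $X$ of length $2$ with $F(X)=X$. Lemma 4.1 gives $\operatorname{top}R=S$, and again $L=0$. Dually, $L=0$ if $S$ occurs in $\operatorname{soc}R'$. We treat $L=0$ in Step 5.

If $L\ne0$, then $\operatorname{rad}P=M+PeA$, and Lemma 4.4(2) applies. We are in one of two situations. In both, $u$ and $\rho$ form a basis of $\bar A$.

- **(a)** $L=L_0\oplus\rho L_0$ with $L_0\cong\rho L_0\cong U'$, and either $\rho^2=\rho$ or $\rho^2L=0$.
- **(b)** $\rho^2=0$, the sequence $0\to\rho L\to L\xrightarrow{\rho}\rho L\to0$ is almost split, and $\rho L\cong U'\not\cong\Omega U'$.

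A split side gives (a) with $L_0=Ne$. An almost split side gives (b) by Lemma 4.4(3), once we check that $\Omega U'\not\cong U'$. Suppose otherwise. The tops and socles of $\Omega R$ and $R/S$ avoid $u$, and these modules have isomorphic restrictions. So $\Omega R\cong R/S$. But $\dim F(X)\equiv\dim Xu\pmod2$ for all $X$, and $\dim F(\Omega R)=\dim F(R)$. This is a contradiction.

**Step 2. Other sides with $\dim\bar A\ge2$.** Suppose $U$ is not a monogon. Call a side *isolated* if its projective module has no common summand with those of its two neighbours. Double sides and almost split sides are isolated. Suppose side $0$ is isolated and $\dim\bar A\ge2$. We show that (a) holds with $L_0=Me$.

If the side is double, take $\rho=e_1$ and apply Lemma 4.2.

Otherwise $\bar A$ is a local quotient of $U$ with $F(\bar A)=\bar A$. So $\dim\bar A=2$ by (S1), and $\operatorname{top}R=S$ by Lemma 4.1. Write $\operatorname{rad}P=M+\rho A$ with $\rho\in uJu$. Since $\rho^2\in AeA$, Nakayama's lemma gives $L=Me+\rho Me$. Thus $\rho$ induces a surjection $Me\to Ue$. The dual argument gives $\dim Me\le\dim Ue$, so this map is bijective.

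Consider the endomorphism of $L$ which is zero on $L_0$ and sends $\rho x$ to $\rho^2x$ for $x\in L_0$. It factors through a projective module, so it is multiplication by an element of $uAeAu$. Subtracting this element from $\rho$ gives $\rho^2L=0$.

**Step 3. In (a) and (b), $U'$ is not twisted.** Suppose it is, and take $a,\tilde a,z\in A'$ from Lemma 4.3. Let $J'=\operatorname{rad}A'$, and let $x\in Ue$ correspond to $a$. There are generators $\beta$ and $\alpha=\rho\beta$ of $L$ such that $\alpha\mapsto a$ defines an isomorphism $\alpha A'\cong aA'$. Extend it to $\gamma\in eAu$, so that $\gamma\alpha=a$. Note that $eAu\,\alpha=A'a$.

Assume first that $U'$ has simple top. By Lemma 4.5, we can take the defining relations of $L$ to be $\alpha\tilde a=0$ and $\beta\tilde a=t\alpha a$, with $t=0$ in case (a). We can then choose $\gamma\beta\in Kz$, with $\gamma\beta=0$ in case (a). It follows that
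$$eAu\,L\subseteq A'aA'+A'zA',\qquad x\gamma L\subseteq\operatorname{soc}U'.$$
Evaluating on $\alpha$ and $\beta$ shows that no non-trivial linear combination of $x\gamma$ and $x\gamma\rho$ annihilates $L$.

Since $U'$ has length at least $3$, there is $y\in aJ'\cap\operatorname{soc}^2A'$ outside the socle. We have $yA'z=0$, as $y\in J'^2$. The space $yA'a$ lies in the socle, and $\varphi$ vanishes on it because $ay=0$. So it is zero. Let $y_0\in Ue$ correspond to $y$. Then $y_0Au$ annihilates $L$, and $y_0\notin x\gamma A$. Hence $x\gamma A$ and $y_0A$ are incomparable, and $x\gamma A/(x\gamma A\cap y_0A)$ has length at least $2$. This contradicts Lemma 4.1.

Now let the top of $U'$ have two vertices, with idempotents $e_1,e_2$. The submodules $xe_1A$ and $xe_2A$ of $U$ are incomparable, so $xe_1\gamma\in xe_2A$ by Lemma 4.1. Multiplying by $\alpha$ gives $ava=0$ for some $v\in e_1+e_2A'$. So $vaA'\subseteq\tilde aA'$. By Lemma 4.3(4), neither $vae_1$ nor $vae_2$ lies in $J'^2$. Hence $vaA'=\tilde aA'$, and lengths give $\Omega U'\cong U'$. This is again a contradiction.

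**Step 4. The presentation in case (a).** Apply the induction hypothesis. Let $\beta\in L_0$ correspond to $a$, and define $\gamma\in eAu$ by
$$\gamma\beta=0,\qquad\gamma\rho\beta=a.$$
Replace the arrow $a$ in its $g$-cycle by the path $\gamma\rho\beta$ through a new vertex with idempotent $u$. Keep the function $m$. Then $f(\gamma)=\beta$ and $f(\rho)=\rho$. The new quiver generates $A$, since $L=\beta A'+\rho\beta A'$ and $eAu=A'\gamma+A'\gamma\rho$.

The old relations persist, and $f^{-1}(a)\gamma=0=\beta f(a)$. If $f(a)=a$, we need $\beta\gamma=0$ instead. This holds because $\beta\gamma\in I\cong D\bar A$, while $\varphi(\beta\gamma)=0$ and $\varphi(\beta\gamma\rho)=\varphi(a)=0$.

The element $A_\beta=\beta w\gamma$ annihilates $L$, so it lies in $I$. Moreover $\varphi(A_\beta)=0$ and $\varphi(A_\beta\rho)=\varphi(B_a)\ne0$. Since $\bar A$ is commutative of dimension $2$, we get
$$B_\beta=A_\beta\rho=\rho A_\beta=B_\rho,$$
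and $A_\beta,B_\beta$ is a basis of $I$.

If $\rho^2=\rho$, declare $\rho$ special. Otherwise $\rho^2\in I$, so $\rho^2=tA_\beta+bB_\beta$. If $t=0$, declare $\rho$ plain. If $t\neq0$, replace $\rho,\gamma$ by $s\rho,s^{-1}\gamma$ with $s^3t=1$, and put $\rho$ in $\mathcal T$. If $\operatorname{char}K\ne2$, subtracting a multiple of $A_\beta$ from $\rho$ removes the term $bB_\beta$ and changes no other relation.

If $U$ is a monogon, then $\rho^2=0$ and $U\cong\rho A$. Otherwise $M=\beta A$ and $U\cong\gamma A$. In the latter case a split side forces $t=0$. Indeed, write $\rho=x+n$ with $x\in M\subseteq AeA$ and $n\in N$. Then $n\rho\in M\cap N=S$, so $tB_\beta=\rho^3=x\rho^2+n\rho^2=0$. This gives the assertion on uniserial functors.

**Step 5. Monogons with $L=0$.** Here $u=1$. Put $\mathfrak a=A\rho A$. If the side is double, let $\varepsilon=e_1$. Otherwise $A$ is local, and by Step 1 we can write $J=\rho A+\varepsilon A$. In both cases $\rho$ and $\varepsilon$ generate $A$, and $1,\varepsilon$ is a basis of $A/\mathfrak a$. In the local case this follows from (S1). By Nakayama's lemma,
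$$\mathfrak a=\rho A+\varepsilon\rho A=A\rho+A\rho\varepsilon.$$
In the local case we thus have $\varepsilon^2\rho=v\rho\varepsilon\rho$ for some $v$. After replacing $\varepsilon$ by $\varepsilon-v\rho$, we get $\varepsilon^2\rho=0$, so $\varepsilon^2\in\mathfrak a^\perp$.

Take the quiver with two $f$-fixed loops $\rho,\varepsilon$, and let $m$ be maximal with $A_\rho=\rho(\varepsilon\rho)^{m-1}\ne0$. Then $A_\rho\in\mathfrak a^\perp$ and $\varphi(A_\rho)=0$, so $\varphi(A_\rho\varepsilon)\ne0$. The rest of Step 4 now applies, with $\mathfrak a$, $\varepsilon$, $A_\rho$ in place of $AeA$, $\rho$, $A_\beta$, and with $\rho$ rescaled in place of $\gamma$. It gives the required presentation, with $U\cong\rho A$.

**Step 6. Isolated sides with $\bar A=K$.** We may now assume that $U$ is not a monogon, and that $\bar A=K$ for every isolated side. For such a side the Gabriel quiver has no loop at $u$, so the tops and socles of $R$ and $R'$ avoid $u$. There are no double sides.

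**(c)** Suppose some side is almost split, say side $0$. By Lemma 4.4(3), the sequence $0\to\Omega^2U'\to L\to U'\to0$ is almost split. If $\Omega^2U'\cong U'$, then $R'\cong R$, and so $\tau^{-1}E\cong E$. There would then be an irreducible map $P/S\to E$, surjective by lengths. This would give a loop at $u$. Hence $\Omega^2U'\not\cong U'$, and $U'$ is not a monogon. Apply the induction hypothesis, and put $c=f^2(a)\ne a$.

**(d)** Suppose all sides are split, and some side is not complementary to the next side with the same projective module. Let these be sides $0$ and $l$. Then $l\ge2$. All modules $U_k/\operatorname{soc}$ and $\operatorname{rad}U_k$ are indecomposable or zero. The exchange property for the two decompositions of $E$ therefore gives $\operatorname{rad}U_l\cong R$. Hence $P_{-1}\cong P_{l-1}$, and side $0$ is isolated. Moreover
$$L=Me\oplus Ne,\qquad Ne\cong U'\cong U_le\cong\Omega^{l-1}(Me).$$
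Let $P_1=e_jA$. We make two claims.

*If $Me\cong U'$, then $A'\cong K[x]/(x^2)$.* In this case $M/S\cong N/S$. So $M$ and $N$ have generators $\alpha,\beta\in uAe_j$ which have the same annihilator modulo $S$ and are independent modulo $J^2$. Choose $z\in e_j(\operatorname{soc}^2A)u$ with $\alpha z=0\ne\beta z$. Then $z\in U_2$. Since $\beta U_2\subseteq S$, the element $z$ generates the local module $U_2$. So $l=2$ and $R\cong\operatorname{rad}U_2=S_j$. Thus $e_jA'$ has length $2$, as claimed.

*The module $U'$ is not twisted.* Otherwise $Me\cong\Omega U'$ by the first claim, and both $M/S$ and $N/S$ have socle $S_j$. Choose $\gamma,\delta\in e_jAu$ with kernels $N$ and $M$ on $P$. They form a basis of $Ju/J^2u$. If they generated $e_jJ$, then $\gamma Ae\cong\Omega U'$ and $\delta Ae\cong U'$ would generate $e_jJe$. By lengths, $U'$ would have complementary consecutive sides, contrary to Lemma 4.3.

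So there is a third arrow starting at $j$, and it does not end at $u$. It defines a quotient $X$ of length $2$ of $U_{-1}=e_jA/\delta A$, on which $\gamma$ and $\delta$ act as zero. Let $X_1\subset X_2$ be the Kronecker modules of dimension vectors $(1,1)$ and $(2,2)$ on which $\gamma$ is the identity and $\delta$ is a nilpotent Jordan block. The maps $U_{-1}\to X_1$ and $U_{-1}\to X_1\subset X_2$ generate different nested subfunctors. Both are incomparable with $\langle U_{-1}\to X\rangle$, since stably zero maps from $U_{-1}$ have image in the radical. This contradicts (N).

By the induction hypothesis and the first claim, $Ne\cong aA'$ and $Me\cong cA'$ for two different arrows $a,c$ of one undeformed plain face.

**Step 7. The presentation in cases (b), (c) and (d).** In case (b), Lemma 3.3(3) shows that the face of $a$ has length $2$, and we put $c=a$. Write $B_c=cw'$ in all cases. Put $t=1$ in (b) and (c), and $t=0$ in (d). By Lemma 4.5, $L$ has generators $\alpha,\beta$ with defining relations
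$$\alpha f(c)=0,\qquad\beta\psi=t\,\alpha w'.$$
In case (b) we can take $\alpha=\rho\beta$, after rescaling $\rho$. If $t=1$, then $\ell_\psi\ge2$, since otherwise $\Omega U'$ would be simple and $L$ would have a projective summand.

Define $\gamma,\delta\in eAu=\operatorname{Hom}_{A'}(L,A')$ by
$$\delta\alpha=0,\quad\delta\beta=a,\qquad\gamma\alpha=c,\quad\gamma\beta=tA_{\bar c}.$$
For $t=1$ this is consistent because $A_{\bar c}\psi=B_{\bar c}=cw'$. In (c) and (d), replace $a$ by $\delta\beta$ and $c$ by $\gamma\alpha$ in their $g$-cycles. In (b) we have $\delta=\gamma\rho$, and we replace $a$ by $\gamma\rho\beta$. As in Step 4, the new quiver generates $A$ and the old relations persist.

If $t=1$, add the new face $(\beta\ \psi\ \gamma)$ to $\mathcal T$. Two of its relations are displayed above. The third is $\psi\gamma=w\delta$. It holds because both sides kill $\alpha$, and they send $\beta$ to $B_\psi=B_{\bar\psi}$. The relation $B_{\bar\beta}=B_\beta$ follows:
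$$\alpha w'\gamma=\beta\psi\gamma=\beta w\delta .$$
If $t=0$, then $\alpha w'\gamma$ and $\beta w\delta$ lie in the one-dimensional space $I$. They have the same value under $\varphi$ by Lemma 3.3(2), so they are equal. In all cases this value is non-zero.

The remaining new relations are $\rho^2=0$ in (b), and
$$f^{-1}(a)\delta=\delta\alpha=\alpha f(c)=0$$
in (c) and (d). In (d) we also need $f^{-1}(c)\gamma=\gamma\beta=\beta f(a)=0$. All of these hold by construction. If $f(c)=a$, we need $\alpha\delta=0$ instead. This holds because $\alpha\delta\in I$ and $\varphi(\alpha\delta)=\varphi(\delta\alpha)=0$. The case $f(a)=c$ in (d) is the same. Finally $U\cong\rho A$ in (b), while $M=\alpha A$ and $U\cong\delta A$ in (c) and (d).

**Step 8. The remaining case.** Now all sides are split. For all large $k$ there is a next side $k'>k$ with $P_{k'}\cong P_k$, and it is complementary to side $k$. Put $k''=(k')'$. We claim that $U_{k''}\cong U_k$.

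Take $k=0$. Inside $P$, both $M$ and $\tilde M=U_{k''+1}$ are complements modulo $S$ of $N=U_{k'+1}$. We may assume $M\ne S$. Write $M=\alpha A$ and $U_2=\delta A$, with $\alpha\delta=0$. Choose a generator $\tilde\alpha$ of $\tilde M$ with $\tilde\alpha-\alpha\in N$. Then $\tilde\alpha\delta\in S$, and it suffices to arrange $\tilde\alpha\delta=0$. This is automatic unless $P_2\cong P$.

If $k''=2$, take $\tilde M$ to be the kernel of $\delta$. Then $\varphi(\tilde\alpha\delta)=\varphi(\delta\tilde\alpha)=0$, and we are done.

If $k'=2$, take $N$ to be the kernel of $\delta$. Any $z\in\operatorname{soc}^2P$ outside $N$ has $\delta z\neq0$ in the socle, and hence $z\delta\ne0$. Since $\alpha\delta=0$, the module $M$ has length at least $3$, and so does $\tilde M$. Thus there is such a $z$ in $\operatorname{rad}\tilde M$. Subtracting a multiple of it from $\tilde\alpha$ proves the claim.

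Let $n$ be the least value of $k''-k$. The resolution of $U$ can be taken $n$-periodic. Each projective module occurring in it occurs exactly twice in a period, since a side can be complementary to an isomorphic side only over $K[x]/(x^2)$, where $n=2$. The $n$ differentials are therefore the arrows of a quiver $Q$ as in Section 3, with a single face. They generate $A$ and satisfy $\alpha f(\alpha)=0$.

We finish as in [ES3, Theorem 2.6]. The longest non-zero path starting with $\alpha$ lies in the socle, so $\varphi$ is non-zero on it and on all its rotations. It is therefore a power $B_\alpha$ of the $g$-cycle, with exponent constant on the $g$-orbit. Rescale one arrow in each $g$-orbit so that $\varphi(B_\alpha)=1$. Then $B_\alpha=B_{\bar\alpha}$, and we have a standard presentation in which all arrows are plain. ∎

## 7. Proof of Theorem 1

The implication (2) ⇒ (1) is trivial.

### (1) implies (3)

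Choose a rung. As an irreducible map of modules, it is injective or surjective. Let $U$ be its cokernel or kernel, respectively. By Proposition 5.3, $U$ is a semichain module. If it is not twisted, Proposition 6.1 and Lemma 3.3 give (3), together with the last two assertions of the theorem.

Suppose $U$ is twisted. We change the multiplication in the socle. Apply Lemma 4.3 to $\Omega U$, so that $U\cong P/aA$. Write $z=\sum z_r$ with $z_r\in e_rAe_r$, where the $e_r$ are the one or two primitive summands of $u$. After adding socle elements, we may assume $\varphi(z_r)=0$, and we omit the terms with $z_r=0$. Put
$$\lambda_r(x)=\varphi(z_rx)/\varphi(z_ra).$$
This form vanishes on $J^2$ and on the idempotents of the vertices, and $z_rx=xz_r=\lambda_r(x)z_ra$ for $x\in J$. Hence
$$x*y=xy-\sum_r\lambda_r(x)\lambda_r(y)z_ra$$
is an associative product on $A$. Call the new algebra $A_0$.

The form $\varphi(x*y)=\varphi\big((x-\sum\lambda_r(x)z_r)y\big)$ is symmetric. It is non-degenerate, because $1-\lambda_r(z_r)=\lambda_r(\tilde a)\ne0$ by Lemma 4.3(2) and (4). So $A_0$ is symmetric and socle equivalent to $A$. If $\operatorname{char}K\ne2$, choose $s_r$ with $2s_r+s_r^2\lambda_r(z_r)=-1$. Then $x\mapsto x+\sum s_r\lambda_r(x)z_r$ is a homomorphism $A_0\to A$. It is the identity on the socle, so it is an isomorphism.

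The algebra $A_0$ satisfies (1), and $U$ is still the kernel or cokernel of a rung. Since $a*a=0$, the module $\Omega_{A_0}U=a*A_0$ is a quotient of $U$ of the same length. So $U$ is not twisted over $A_0$, and the first paragraph applies to $A_0$.

### (3) implies (2)

We may assume $A=H(Q,f,m,\mathcal T,\Sigma)$. This algebra is tame by Proposition 3.2. For a plain arrow $\alpha$, put
$$F_\alpha(X)=(\alpha A,X)=\{x\in Xe_{t(\alpha)}\mid xf(\alpha)=0\}/X\alpha .$$
Let $h(X)=\sum_\alpha\dim F_\alpha(X)$, the sum being over all plain arrows. By Lemma 3.3(3), $\Omega$ permutes the modules $\alpha A$. So $h$ is additive on every non-periodic component.

**Lemma 7.1.** *If $X$ is indecomposable, then $h(X)\le2$.*

*Proof.* We may assume $X$ is not projective. Subdivide each plain arrow $\alpha$ into $N$ arrows along its $g$-cycle. At each new vertex add a $g$-fixed loop with $m=1$. This defines a skew hybrid algebra $A^+$, which is tame.

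Let $N$ divide $n$. For each plain $\alpha$, choose a flag in $F_\alpha(X^n)$ with $N$ steps of equal dimension. Place the preimages in $X^ne_{t(\alpha)}$ of its proper non-zero members at the new vertices. Let the first piece of $\alpha$ act as $\alpha$, the other pieces as inclusions, and the new loops as zero. Since $\operatorname{soc}A$ annihilates $X$, this is an $A^+$-module. Its dimension is linear in $n$. Two such modules are isomorphic only if their flags are conjugate under $\operatorname{Aut}(X^n)$.

Put $d_\alpha=\dim F_\alpha(X)$. The flags form a variety of dimension $\frac12n^2(1-\frac1N)\sum d_\alpha^2$. The image of the local algebra $\operatorname{End}X$ in $\prod\operatorname{End}_KF_\alpha(X)$ has dimension at most $1+\sum\binom{d_\alpha}2$. So our modules depend on at least
$$n^2\Big(\frac{h(X)}2-1-\frac1{2N}\sum d_\alpha^2\Big)$$
parameters. If $h(X)\ge3$ and $N$ is large, this grows quadratically with $n$. But modules of dimension $d$ over a tame algebra depend on at most $d$ parameters, one for each indecomposable summand. ∎

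**Lemma 7.2.** *If $X$ is indecomposable and non-projective with $h(X)=0$, then $X$ is periodic.*

*Proof.* Let $\mathcal N$ be the thick subcategory of the stable category generated by the modules $\alpha A$ with $\alpha$ plain. We show that $\Omega^4S\cong S$ modulo $\mathcal N$ for every simple module $S$. Since $(\mathcal N,X)=0$, the numbers $\dim(S,\Omega^kX)$ are then periodic in $k$. So the modules $\tau^kX$ have bounded dimension, and [CB, Theorem D] gives the result.

Let $S$ belong to the vertex $i$ of $Q$. There are five cases, according to the two arrows starting at $i$.

*Two plain arrows $\alpha,\bar\alpha$.* Use the exact sequence $0\to S\to\alpha A\oplus\bar\alpha A\to\Omega S\to0$.

*A plain arrow $\alpha$ and a special loop.* There are two simple modules $S,S'$ at $i$, and their projective covers have dimension $\ell_\alpha$. Use the exact sequence $0\to S'\to\alpha A\to\Omega S\to0$ and the one with $S,S'$ interchanged.

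*A plain arrow $\alpha$ and $\beta\in\mathcal T$.* Put $\psi=f(\beta)$ and $\gamma=f^2(\beta)$. There is a complex
$$0\to\alpha A/S\xrightarrow{\gamma}e_{t(\psi)}A\xrightarrow{\psi}e_{s(\psi)}A\xrightarrow{\beta}e_iJ/\alpha A\to0,$$
exact at both ends. Its end terms have dimensions $\ell_\gamma-1$ and $\ell_\beta-1$. The image $\psi A$ contains $A_{\bar\psi}$ and the $\ell_\psi$ monomials starting with $\psi$. So the complex is exact by dimensions.

*A special loop $\varepsilon$ and $\beta\in\mathcal T$.* With $\psi,\gamma$ as before, write $B_\varepsilon=\varepsilon\beta w\gamma$. Let $(\eta,\psi')$ be $(\varepsilon,\psi-w)$ or $(e_i-\varepsilon,\psi)$. There is a complex
$$0\to\eta A/\operatorname{soc}\xrightarrow{\gamma}e_{t(\psi)}A\xrightarrow{\psi'}e_{s(\psi)}A\xrightarrow{\eta\beta}\eta J\to0 .$$
Since $\theta(w)>\theta(\psi)$, each monomial starting with $\psi$ is the leading term of an element of $\psi'A$. The element $\psi'\gamma$ gives one further dimension. So the same count proves exactness.

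*Two arrows $\beta_1,\beta_2\in\mathcal T$.* Put $\psi_r=f(\beta_r)$ and $\gamma_r=f^2(\beta_r)$, and write $A_{\beta_r}=\beta_rw_r$. Consider the complex
$$0\to e_iA/S\xrightarrow{\binom{\gamma_1}{\gamma_2}}\bigoplus_re_{t(\psi_r)}A\xrightarrow{\left(\begin{smallmatrix}\psi_1&-w_1\\-w_2&\psi_2\end{smallmatrix}\right)}\bigoplus_re_{s(\psi_r)}A\xrightarrow{(\beta_1\ \beta_2)}e_iJ\to0 .$$
It is exact once the middle map has rank at least $\ell_{\psi_1}+\ell_{\psi_2}+1$. Give the generator of $e_{s(\psi_r)}A$ degree $\theta(\beta_r)$. Then the diagonal entries are the leading terms of the columns, which gives $\ell_{\psi_1}+\ell_{\psi_2}$ dimensions. The image $(A_{\bar\psi_1},-A_{\bar\psi_2})$ of $(\gamma_1,0)$ gives one more. ∎

By these two lemmas, $h$ is a non-zero additive function bounded by $2$ on every non-periodic component. By Proposition 2.1, every such component has type A or D.

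It remains to show that there is one. Suppose all components are tubes. Let $\mathcal P$ be the finite set of tubes containing a summand of some $\alpha A$ with $\alpha$ plain. On any other tube, $h$ is bounded and additive, hence zero. Let $W$ be the direct sum of a $\tau$-orbit outside $\mathcal P$. Then $\dim(-,W)$ is additive on each tube in $\mathcal P$ and vanishes somewhere on it, so it vanishes on all of $\mathcal P$. By Lemma 2.2 there are no tubes outside $\mathcal P$. But a tube contains only finitely many modules of each dimension, contradicting [Ba, Bo]. This completes the proof of Theorem 1. ∎

Corollary 2 follows from the tameness assertion of Theorem 1. For Corollary 3, Lemma 2.2 gives a non-zero stable map from a periodic indecomposable module to a non-periodic one. So some non-periodic component carries a non-zero additive function. By Proposition 2.1 and the hypothesis, it has type A or D, and Theorem 1 applies. ∎
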